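\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\inv}{^{-1}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Forbidden Normal Subgroups of Involutive Yang-Baxter Groups\thanks{2020 {\em Mathematics Subject Classification.} Primary 16T25, 20D15; Secondary 16U60, 16N20, 17B25.\newline {\em Keywords:} Yang-Baxter equation, IYB group, brace, finite $p$-group, adjoint group, units of group rings.}}
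\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An involutive Yang-Baxter group (IYB group) is the permutation group of a finite involutive non-degenerate set theoretic solution of the Yang-Baxter equation. Ced\'o, Jespers and del R\'{\i}o proved that every finite $p$-group is a subgroup of an IYB $p$-group, and hence a subnormal subgroup of an IYB group. We show that subnormal cannot be replaced by normal. There is an integer $n_0$ such that, for every prime $p$, some group of order $p^{n_0}$ is not a normal subgroup of any IYB group. The examples are congruence quotients of $p$-adic groups of type $E_8$. We also prove that a finite $p$-group $G$ is a direct factor of an IYB group if and only if it has a complement in the group of normalized units of $\Z_pG$. It follows that, for every prime $p$, such a complement need not exist, and that $p^{(2/27+o(1))n^3}$ groups of order $p^n$ fail to be IYB.
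\end{abstract}

\section{Introduction}

The quantum Yang-Baxter equation goes back to Yang's work in statistical mechanics \cite{Yang}. Drinfeld \cite{Drinfeld} proposed the study of its set theoretic solutions. These are the bijections $r\colon X^2\rightarrow X^2$ such that $r_1r_2r_1=r_2r_1r_2$ on $X^3$, where $r_i$ is $r$ applied in the positions $i$ and $i+1$. Write $r(x,y)=(f_x(y),g_y(x))$. The solution is involutive if $r^2=1$, and non-degenerate if all the maps $f_x$ and $g_x$ are permutations. Gateva-Ivanova and Van den Bergh \cite{GIVdB} and Etingof, Schedler and Soloviev \cite{ESS} turned the classification of the finite involutive non-degenerate solutions into a problem about groups.

Following Ced\'o, Jespers and del R\'{\i}o \cite{CJR}, a finite group is an {\em IYB group} if it is isomorphic to $\langle f_x\mid x\in X\rangle$ for such a solution. By \cite[Theorem 2.1]{CJR}, this happens exactly when the group has a bijective 1-cocycle with values in an abelian group $A$, that is, when it acts regularly on $A$ by affine maps. In Rump's language \cite{Rump}, the IYB groups are the multiplicative groups of finite braces. The first step of the approach to Drinfeld's problem in \cite{CJR} is to find out which groups these are. They are solvable \cite{ESS}, and it was conjectured in \cite{CJR} that there is no other restriction. Part of the evidence was that every finite nilpotent group embeds in a nilpotent IYB group.

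The conjecture holds for large classes of groups \cite{BDG,CO,Eisele}, and in particular whenever the Sylow subgroups have class at most two \cite{MBJ}. In general it is false. Bachiller \cite{Bachiller} obtained counterexamples of order $p^{10}$, for large primes $p$, from a Lie algebra of Burde. Gong \cite{Gong} proved that the kernel of $\mathrm{SL}_2(\Z/p^9\Z)\rightarrow \mathrm{SL}_2(\Z/p\Z)$ is not IYB if $p>24$. Cascella and Vendramin \cite{CV} showed that the least order of a solvable counterexample is $384$.

These results exclude individual groups, and the failure may disappear after a small enlargement. For instance, Gong's group becomes IYB when it is multiplied by a cyclic group \cite[Theorem 1.1]{Gong}. So they leave open whether the conjecture holds for nilpotent groups up to direct factors, and whether there is any restriction on the normal $p$-subgroups of an IYB group. The arguments in \cite{Bachiller,Gong} use the Lazard correspondence and need a prime that is large compared with the composition length of the IYB group. Such a hypothesis is not available for these two questions, since the IYB group may be arbitrarily large.

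In this paper we answer both questions, for all primes. For every prime $p$ and every $k$ we consider a congruence quotient $G(p,k)$, of order $p^{248k}$, of a $p$-adic group of type $E_8$. The main result is the following.
\begin{quote}
{\em There is an integer $k_0$ such that, for every prime $p$ and every $k\ge k_0$, no IYB group has a normal subgroup isomorphic to $G(p,k)$.}
\end{quote}
The paper is organized as follows. In Section~\ref{SecFactor} we characterize the $p$-groups $G$ that are direct factors of IYB groups as those with a complement in the normalized unit group of $\Z_pG$. This leads to the study of permutation actions of adjoint groups of nilpotent rings. Section~\ref{SecAdjoint} contains the two tools for that study. One, due in essence to Halasi \cite{Halasi}, bounds the part of the ring that matters in terms of the degree of the action. The other is a substitute for the Lazard correspondence that works for every prime, with an error that is logarithmic in the nilpotency index. In Section~\ref{SecGroups} we introduce the groups $G(p,k)$ and show that a Lie algebra of type $E_8$ never has a proper Lie supplement in an associative algebra of characteristic zero. The main result and its consequences are proved in Section~\ref{SecMain}. The proof is by contradiction along a sequence and gives no value for $k_0$. Section~\ref{SecEx} contains two examples that mark the limits of the result.

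The choice of groups has two precedents. Congruence quotients appear in Gong's example. The fact that quotients of a uniform pro-$p$ group have few automorphisms when its Lie algebra has only inner derivations is the key to a construction of Gonz\'alez-S\'anchez and Jaikin-Zapirain \cite{GJ}.

\section{A characterization of the direct factors of IYB groups}\label{SecFactor}

Throughout, $p$ is a prime and $\Z_p$ is the ring of $p$-adic integers. Rings need not have an identity. A {\em nilpotent $p$-ring} is a nilpotent associative ring $J$ whose order is a power of $p$. Its adjoint group is written $1+J$. If $I$ is an ideal of $J$ then $1+I$ is normal in $1+J$, with quotient $1+J/I$. A {\em complement} of a subgroup $G$ in a group $V$ is a subgroup $K$, not necessarily normal, with $V=GK$ and $G\cap K=1$. The set of orbits of a group $H$ on a set $X$ is denoted by $X/H$. We often use that an abelian group of order $p^n$ has at most $p^{n^2}$ endomorphisms.

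\begin{lemma}\label{Linear}
Let a finite $p$-group $\Gamma$ act by affine maps on an abelian group $A$ of order $p^n$, and let $G\le \Gamma$. Then there are a nilpotent $p$-ring $J$ with $|J|\le p^{4n^2}$, a homomorphism $G\rightarrow 1+J$, and an action of $1+J$ on the set $A$ that induces the given action of $G$ and commutes with the action of $C_\Gamma(G)$.
\end{lemma}

\begin{proof}
If $\gamma\in\Gamma$ acts as $a\mapsto \lambda_\gamma(a)+\pi(\gamma)$, let it act on $M=A\oplus\Z/p^n\Z$ by $(a,t)\mapsto(\lambda_\gamma(a)+t\pi(\gamma),t)$. This is a linear action, and it induces the given one on $A\times\{1\}$. Let $J$ be the additive subgroup of $\End(M)$ generated by the maps $g-1$, with $g\in G$. It is a subring. It is nilpotent because $G$ acts trivially on the factors of a $G$-composition series of $M$. Since $JM\subseteq A$, the group $1+J$ preserves $A\times\{1\}$, and it clearly commutes with $C_\Gamma(G)$.
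\end{proof}

If $G$ is a finite $p$-group and $\Delta$ is the augmentation ideal of $\Z_pG$, then $V(\Z_pG)=1+\Delta$ is the group of normalized units of $\Z_pG$. One-sided ideals of group rings were used to study IYB groups by Eisele \cite{Eisele}. The next result shows what happens when arbitrary subgroups of units are allowed.

\begin{theorem}\label{Factor}
For a finite $p$-group $G$ the following statements are equivalent.
\begin{enumerate}
\item $G\times H$ is an IYB group for some finite group $H$.
\item $G$ has a complement in $V(\Z_pG)$.
\item $G$ is isomorphic to a subgroup of $1+J$ that has a complement, for some nilpotent $p$-ring $J$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\it 1 implies 2}. Sylow subgroups of IYB groups are IYB \cite[Corollary 3.1]{CJR}, so we may assume that $H$ is a $p$-group. Let $G\times H$ act regularly by affine maps on $A$, and let $J$ be the ring constructed in the proof of Lemma~\ref{Linear}. It is a quotient of $\Delta$. Thus $V(\Z_pG)$ acts on $A$ commuting with $H$, and therefore it acts on $A/H$. The subgroup $G$ is regular on $A/H$, so the stabilizer of a point is a complement of $G$.

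{\it 2 implies 3}. A complement $K$ has index $|G|$, so it contains the $|G|!$-th power of every element of $1+\Delta$. The exponential and logarithm series show that, for $t$ large, every element of $1+p^t\Delta$ is such a power. Hence $K$ contains $1+p^t\Delta$, and we can take $J=\Delta/p^t\Delta$.

{\it 3 implies 1}. Let $K$ be a complement of $G$ in $1+J$. Then $G\times K$ acts on the additive group of $J$ by the affine maps $y\mapsto g(1+y)h\inv-1$, where $(g,h)\in G\times K$. The orbit of $0$ is $GK-1=J$, and its stabilizer is trivial because $G\cap K=1$.
\end{proof}

\section{Adjoint groups of nilpotent rings}\label{SecAdjoint}

We need the following result of Halasi \cite[Theorem 1.4]{Halasi}: for every nilpotent associative ring $J$ and all $a,b\ge1$,
\begin{equation}\label{Hal}
[1+J^a,1+J^b]\subseteq[1+J,1+J^{a+b-1}].
\end{equation}
He deduced from it the next lemma for algebras over finite fields. The deduction is valid for rings, and we include it.

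\begin{lemma}\label{Gutkin}
Let $J$ be a nilpotent $p$-ring. Every irreducible complex character $\theta$ of $1+J$ is induced from a linear character of $1+B$, for some subring $B$ of $J$.
\end{lemma}

\begin{proof}
We use induction on $|J|$, and assume that $\theta(1)>1$. Suppose that the restriction of $\theta$ to $1+J^2$ is irreducible. Let $m$ be minimal such that $1+J^m$ acts by scalars in a representation affording $\theta$. Then $m\ge3$. By (\ref{Hal}),
$$[1+J^2,1+J^{m-1}]\subseteq[1+J,1+J^m]\subseteq\ker\theta .$$
So $1+J^{m-1}$ acts by scalars, by Schur's lemma, a contradiction.

Hence the restriction is reducible. A finite $p$-group is a relative M-group with respect to each of its normal subgroups \cite[Theorem 6.22]{Isaacs}. Thus $\theta$ is induced from an irreducible character of a proper subgroup containing $1+J^2$. Such a subgroup is of the form $1+J_1$, where $J_1$ is an additive subgroup containing $J^2$, and hence a subring. The induction hypothesis applies to $J_1$.
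\end{proof}

The following argument is standard; compare \cite{Lewin}.

\begin{lemma}\label{Ideal}
A subring $B$ of index $p^n$ in a ring $J$ contains an ideal $I$ of $J$ with $\log_p|J:I|\le (n+n^2)+(n+n^2)^2$. Similarly, a subalgebra of finite codimension in an algebra over a field contains an ideal of finite codimension.
\end{lemma}

\begin{proof}
The set $B_1=\{b\in B\mid Jb\subseteq B\}$ is a left ideal of $J$. It is the kernel of the map $B\rightarrow\End(J/B)$ given by right multiplication, so $\log_p|J:B_1|\le n+n^2$. The set $I=\{b\in B_1\mid bJ\subseteq B_1\}$ is an ideal of $J$. It is the kernel of the map $B_1\rightarrow\End(J/B_1)$ given by left multiplication. This proves the first statement, and the same construction proves the second.
\end{proof}

We now pass from subgroups to Lie subrings. Let $J$ be a nilpotent $p$-ring, regarded as a $\Z_p$-algebra and also as a Lie ring with $[x,y]=xy-yx$. Fix $m\ge1$ with $J^{m+1}=0$ and put
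$$e=2+\lfloor\log_pm\rfloor,\qquad N=p^e .$$
For $y\in J$ define
$$\exp(p^2y)=1+\sum_{i=1}^m\frac{p^{2i}}{i!}y^i,\qquad
\log(1+p^2y)=\sum_{i=1}^m(-1)^{i-1}\frac{p^{2i}}{i}y^i,\qquad
\ell(1+y)=\sum_{i=1}^m(-1)^{i-1}\frac Ni y^i .$$
All the coefficients in these sums belong to $p^2\Z_p$. In particular, the first two expressions depend only on $p^2y$, and $\ell$ maps $1+J$ into $p^2J$. The maps $\exp\colon p^2J\rightarrow1+p^2J$ and $\log$ are inverse bijections, and
\begin{equation}\label{Ident}
\exp(nw)=\exp(w)^n,\qquad \ell(\exp w)=Nw,\qquad \exp(\ell(u))=u^N
\end{equation}
for $n\in\Z$, $w\in p^2J$ and $u\in1+J$. Indeed, these are specializations of identities in $\Z_p[Y]/(Y^{m+1})$, which can be checked over $\Q_p$. For a subgroup $K$ of $1+J$, let $\Lie(K)$ be the Lie subring of $p^2J$ generated by $\ell(K)$.

\begin{lemma}\label{Log}
For every subgroup $K$ of $1+J$ one has $\exp(\Lie(K))\subseteq K$.
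\end{lemma}

\begin{proof}
We use the Magnus embedding. Let $K=\{u_1,\dots,u_r\}$. Let $T$ be the free associative $\Z_p$-algebra with identity on $Y_1,\dots,Y_r$, modulo the monomials of degree greater than $m$. Let $\Phi$ be the closed subgroup of $T^\times$ generated by the elements $1+Y_i$. Let $\mathfrak f$ be the Lie subalgebra of $T\otimes\Q_p$ generated by the elements $\log(1+Y_i)$. By the Baker-Campbell-Hausdorff formula, $\exp(\mathfrak f)$ is a closed group containing $\Phi$.

We claim that $\exp(\mathfrak f)\cap T=\Phi$. Let $1\ne w\in\exp(\mathfrak f)\cap T$, and let $w_s$ be the lowest non-zero homogeneous component of $w-1$, of degree $s$. It is also the lowest component of $\log w$, so it is a Lie polynomial in the $Y_i$ over $\Q_p$. By the Poincar\'e-Birkhoff-Witt theorem, the free Lie ring is an additive direct summand of the free associative ring. Hence $w_s$ is a $\Z_p$-linear combination of Lie monomials of degree $s$. The corresponding product $v\in\Phi$ of powers of group commutators satisfies $v=1+w_s+(\text{higher terms})$. So $v\inv w$ belongs to $\exp(\mathfrak f)\cap T$, and $v\inv w-1$ has no terms of degree at most $s$. The claim follows by descending induction on $s$.

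Now let $y$ be a Lie polynomial over $\Z$ in the elements $N\log(1+Y_i)$. Then $y\in\mathfrak f\cap p^2T$, so $\exp y\in\exp(\mathfrak f)\cap T=\Phi$. The substitution $Y_i\mapsto u_i-1$ maps $\Phi$ onto $K$, and every element of $\Lie(K)$ is the image of such a $y$.
\end{proof}

\section{Groups and Lie algebras of type $E_8$}\label{SecGroups}

Let $L$ be the Lie ring spanned over $\Z$ by a Chevalley basis of the simple Lie algebra of type $E_8$. Its rank as an abelian group is
$$d=248 .$$
The Cartan matrix of $E_8$ has determinant $1$, and so $L/pL$ has trivial center for every prime $p$. Put $L_p=L\otimes\Z_p$. It follows that, for $y\in L_p$ and $t\ge 0$,
\begin{equation}\label{AdInj}
\ad y\in p^t\End(L_p)\quad\text{if and only if}\quad y\in p^tL_p .
\end{equation}

The Baker-Campbell-Hausdorff formula turns $p^2L_p$ into a uniform pro-$p$ group $U$. We write $E(y)$ for the element of $U$ given by $y\in p^2L_p$, and use the following standard facts \cite[Chapters 4 and 9]{DDMS}. One has $E(y)^n=E(ny)$, and $U$ is topologically generated by $d$ elements. The set $U_j=E(p^{j+2}L_p)$ of $p^j$-th powers is a normal subgroup of index $p^{dj}$, and its cosets correspond to the additive cosets of $p^{j+2}L_p$. Finally, $\Ad E(y)=\exp(\ad y)$ defines a representation of $U$ on $L_p$ such that $gE(y)g\inv=E(\Ad(g)y)$. For $k\ge3$ we define
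$$G(p,k)=U/U_k ,$$
a group of order $p^{dk}$.

The map $\Ad E(y)-1$ is the product of $\ad y$ and an automorphism of the module $L_p$. Hence (\ref{AdInj}) has two consequences. First,
\begin{equation}\label{Center}
Z(G(p,k))=U_{k-2}/U_k .
\end{equation}
Second, if $J_0=p^2\End(L/p^{k+2}L)$, then the induced homomorphism $\Ad\colon U\rightarrow1+J_0$ has kernel $U_k$. Note that $J_0^{k+1}=0$.

\begin{lemma}\label{Deriv}
Let $2\le j\le k\le m$, let $J$ be a nilpotent $p$-ring with $J^{m+1}=0$, and let $N$ and $\ell$ be as in Section~\ref{SecAdjoint}. Let $\rho\colon U_j\rightarrow1+J$ be a homomorphism that is trivial on $U_k$. Then
$$\delta(Ny)=\ell(\rho(E(y)))\qquad(y\in p^{j+2}L_p)$$
defines a homomorphism of Lie rings from $Np^{j+2}L_p$ onto $\Lie(\rho(U_j))$.
\end{lemma}

\begin{proof}
Consider the subgroup $D=\{(\Ad g,\rho(g))\mid g\in U_j\}$ of $1+(J_0\times J)$. Since $j\ge2$, we have $\ad y\in p^2J_0$ for $y\in p^{j+2}L_p$. So, by (\ref{Ident}), $\Lie(D)$ is generated by the pairs $(\ad(Ny),\ell(\rho(E(y))))$. If $(0,w)\in\Lie(D)$ then $(1,\exp w)\in D$, by Lemma~\ref{Log}. As $\rho$ is trivial on the kernel of $\Ad$, this gives $w=0$. Therefore $\Lie(D)$ is the graph of a homomorphism from the Lie ring $\ad(Np^{j+2}L_p)\subseteq J_0$ onto $\Lie(\rho(U_j))$. Its composition with $\ad$ is $\delta$.
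\end{proof}

The next lemma is a version of the estimate in \cite{GJ} that is uniform in $p$.

\begin{lemma}\label{AutBound}
There is an absolute constant $c$ such that $|\Aut(G(p,k))|\le p^{dk+c\log k}$ for all $p$ and all $k\ge3$.
\end{lemma}

\begin{proof}
The order in question is at most $p^{d^2k}$, so we may assume that $k$ exceeds an absolute constant. Take $m=k$ and $n=k-2e-6>0$. For $\alpha\in\Aut(G(p,k))$ define a surjective map $\varphi\colon L_p\rightarrow L/p^kL$ by $\alpha(E(p^2x)U_k)=E(p^2\varphi(x))U_k$. It commutes with multiplication by integers. We apply Lemma~\ref{Deriv} with $j=2$, $J=J_0$ and $\rho=\Ad\circ\alpha$. It shows that $Np^4x\mapsto Np^4\ad\varphi(x)\in J_0$ is a homomorphism of Lie rings. By (\ref{AdInj}),
$$Np^4(\varphi(x+x')-\varphi(x)-\varphi(x'))\equiv N^2p^8(\varphi([x,x'])-[\varphi(x),\varphi(x')])\equiv0\pmod{p^{k+2}} .$$
Hence $\varphi$ induces an automorphism of the Lie ring $L/p^nL$. This automorphism determines the images under $\alpha$ of $d$ generators modulo $U_n$. Thus
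$$|\Aut(G(p,k))|\le p^{d^2(k-n)}|\Aut(L/p^nL)| .$$

The derivations of $L/p^bL$ are the solutions modulo $p^b$ of a fixed homogeneous linear system over $\Z$. Its space of rational solutions has dimension $d$, since the derivations of $L\otimes\Q$ are inner. So $|\Der(L/p^bL)|\le Cp^{db}$, where $C$ is the product of the non-zero invariant factors of the system. Let $\mathcal A_a$ be the group of automorphisms of $L/p^nL$ that are trivial modulo $p^a$. If $b\le a$ and $a+b\le n$, then $1+p^aD\mapsto D$ embeds $\mathcal A_a/\mathcal A_{a+b}$ in $\Der(L/p^bL)$. Taking $a=1,2,4,\dots$ we obtain
$$|\Aut(L/p^nL)|\le p^{d^2}p^{dn}C^{1+\log_2n}.$$
Since $k-n\le2\log_2k+10$, the lemma follows.
\end{proof}

The reason for choosing the type $E_8$ is the following property. The reduction to finite dimension at the end of its proof is a device from Herstein's Lie theory of associative rings \cite[Chapter 1]{Herstein}.

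\begin{proposition}\label{Supplement}
Let $R$ be an associative algebra over a field $F$ of characteristic zero, let $\fg=L\otimes F$, and let $\phi\colon\fg\rightarrow R$ be a homomorphism of Lie algebras. If $\fk$ is a Lie subalgebra of $R$ with $R=\phi(\fg)+\fk$, then $\fk=R$.
\end{proposition}

\begin{proof}
We have to show that $\phi(\fg)\subseteq\fk$. We may assume that $F$ is algebraically closed. Replacing $R$ by the subalgebra generated by $\phi(\fg)$, and $\fk$ by its intersection with this subalgebra, we may also assume that $\phi(\fg)$ generates $R$.

Suppose first that $R$ is finite dimensional. By Weyl's theorem, the algebra obtained by adjoining an identity to $R$ is a product $\prod_i\End(M_i)$, where the $M_i$ are pairwise non-isomorphic simple $\fg$-modules. Put
$$\fs=[R,R]=\bigoplus_i\fsl(M_i)\quad\text{and}\quad\fh=\fk\cap\fs .$$
Since $\fg$ is perfect, $\phi(\fg)\subseteq\fs$ and $\fs=\phi(\fg)+\fh$. So $\fh$ has codimension at most $248$ in $\fs$. Assume that $\fh\ne\fs$, and let $i$ be any index such that $\fh_i=\fh\cap\fsl(M_i)$ is different from $\fsl(M_i)$. Let $n=\dim M_i$. Then $M_i$ is not trivial, so either it is the adjoint module and $n=248$, or $n\ge3875$. In both cases $\dim\fh_i\ge n^2-n-1$.

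We claim that $M_i$ is a reducible $\fh_i$-module. Otherwise $\fh_i$ is semisimple. If it is not simple, then $M_i$ is a tensor product and $\dim\fh_i\le a^2+b^2\le n^2/4+4$, where $ab=n$ and $a,b\ge2$. If it is simple, then it is classical, because its dimension exceeds $248$. Thus it is isomorphic to $\fsl_t$ with $t<n$, or to $\mathfrak{so}_t$ or $\mathfrak{sp}_t$ with $t\le n$. Its dimension is then at most $n^2-2n$ or $n(n+1)/2$, respectively. All these bounds are smaller than $n^2-n-1$, which proves the claim.

So $\fh_i$ leaves invariant a subspace of some dimension $s$ with $0<s<n$, and $s(n-s)\le248$. This forces $n=248$ and $s\in\{1,n-1\}$. Hence $M_i$ is the adjoint module. In particular $i$ is unique, and $\fh$ contains all the other summands of $\fs$. Projecting on the $i$-th summand we get
$$\fsl(\fg)=\ad\fg+\fh_i .$$
Moreover, $\fh_i$ leaves invariant a line $Fv$ in $\fg$ or in the dual module, which is isomorphic to $\fg$ as a $\fg$-module. Applying the last equality to $v$ we find that $\dim(\fg\cdot v)\ge247$. But centralizers in $\fg$ have dimension at least $8$, so $\dim(\fg\cdot v)\le240$. This contradiction shows that $\fh=\fs$, and so $\phi(\fg)\subseteq\fk$.

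In general, let $B=\{x\in R\mid[x,R]\subseteq\fk\}$. It contains the kernel of the adjoint action of $\fk$ on the finite dimensional space $R/\fk$, so it has finite codimension. The identity $[xy,z]=[x,yz]+[y,zx]$ shows that $B$ is an associative subalgebra. By Lemma~\ref{Ideal}, it contains an ideal $I$ of finite codimension. The first case, applied to $R/I$, gives $\phi(\fg)\subseteq\fk+I$. Therefore $\phi(\fg)=[\phi(\fg),\phi(\fg)]\subseteq\fk+[I,R]\subseteq\fk$.
\end{proof}

\section{Normal subgroups of IYB groups}\label{SecMain}

In this section we work with sequences of data, and the index of the sequence is omitted from the notation. Each term includes a prime $p$ and an integer $k$, and $k\rightarrow\infty$. The prime may vary along the sequence. The symbols $o(\cdot)$ and $O(\cdot)$ refer to the sequence.

The next result is the finite counterpart of Proposition~\ref{Supplement}. It says that $G(p,k)$ cannot be nearly transitive on a large set if the action extends to an adjoint group of moderate size.

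\begin{proposition}\label{Key}
Suppose given a sequence of the following data:
\begin{itemize}
\item[(i)] an integer $j$ with $2\le j\le k$ and $j=o(k)$;
\item[(ii)] a nilpotent $p$-ring $J$ with $\log_p|J|\le k^{O(1)}$, and a homomorphism $\rho\colon U_j\rightarrow1+J$ that is trivial on $U_k$;
\item[(iii)] an action of $1+J$ on a non-empty finite set $X$, such that the number $r$ of orbits of $\rho(U_j)$ is $p^{o(k)}$.
\end{itemize}
Then $|X|=p^{o(k)}$.
\end{proposition}

\begin{proof}
Let $m=\max(k,\log_p|J|)$. Then $J^{m+1}=0$, and the number $N=p^e$ of Section~\ref{SecAdjoint} has $e=O(\log k)$. Put $S=\rho(U_j)$, and let $K$ be the stabilizer in $1+J$ of a point in a largest $S$-orbit. Then
\begin{equation}\label{Orbit}
|(1+J):K|\le|X|\le r\,|S:S\cap K| .
\end{equation}
Let $\fs=\Lie(S)$ and $\fk=\Lie(K)$.

We first show that
\begin{equation}\label{Almost}
p^tJ\subseteq\fs+\fk\quad\text{for some }t=o(k).
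\end{equation}
Let $Q$ be the additive subgroup of $p^2J$ generated by $\log(K\cap(1+p^2J))$. Since $\log$ is bijective, $|p^2J:Q|\le|(1+J):K|$. By (\ref{Ident}), $NQ\subseteq\fk$.

By Lemma~\ref{Log}, $|\fs|\le|S|$. By (\ref{Ident}), $\exp(N\fs)$ contains the $N^2$-th power of every element of $S$. These powers form the subgroup $\rho(U_{j+2e})$, whose index in $S$ is at most $N^{2d}$. Hence
$$N^{-2d}|S|\le|N\fs|\le|\fs|\le|S| ,$$
and the kernel of multiplication by $N$ on $\fs$ has order at most $N^{2d}$. Again by Lemma~\ref{Log}, $\exp$ maps $N(\fs\cap Q)\subseteq\fs\cap\fk$ into $S\cap K$. So $|\fs\cap Q|\le N^{2d}|S\cap K|$, and
$$|(\fs+Q):Q|=|\fs:\fs\cap Q|\ge N^{-4d}|S:S\cap K| .$$
With (\ref{Orbit}) this yields $|p^2J:(\fs+Q)|\le rN^{4d}=p^{o(k)}$. Since $N(\fs+Q)\subseteq\fs+\fk$, we obtain (\ref{Almost}).

Let $p^s$ be the exponent of the abelian group $J/\fk$. We next show that $s=o(k)$. Otherwise, after passing to a subsequence, $s\ge\eta k$ for a fixed $\eta>0$. Choose a non-principal ultrafilter on the index set, and denote ultraproducts by a star. Let $\mathcal O$ be the ultraproduct of the rings $\Z_p$. Let $P$ consist of the elements of $\mathcal O$ represented by sequences $(a)$ such that the limit of $v_p(a)/k$ along the ultrafilter is positive or infinite. Then $P$ is a prime ideal that contains no non-zero integer. So the field of fractions $F$ of $\mathcal O/P$ has characteristic zero. An element $(p^a)$ is invertible in $F$ if $a=o(k)$, whereas $(p^s)$ is zero in $F$.

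Consider the associative $F$-algebra $R=J^*\otimes_{\mathcal O}F$. Let $\fs_F$ and $\fk_F$ be the images in $R$ of $\fs^*\otimes_{\mathcal O}F$ and $\fk^*\otimes_{\mathcal O}F$. They are Lie subalgebras, and $R=\fs_F+\fk_F$ by (\ref{Almost}). By Lemma~\ref{Deriv}, $\fs$ is a quotient of the Lie $\Z_p$-algebra $p^{e+j+2}L_p$. The ultraproduct of the latter algebras is $L\otimes\mathcal O$ with its bracket multiplied by $(p^{e+j+2})$. This scalar is invertible in $F$, so $\fs_F$ is a homomorphic image of $L\otimes F$. Proposition~\ref{Supplement} now gives $\fk_F=R$, that is,
$$(J/\fk)^*\otimes_{\mathcal O}F=0 .$$
However, $J/\fk$ maps onto $\Z_p/p^s\Z_p$. So $(J/\fk)^*\otimes_{\mathcal O}F$ maps onto $(\mathcal O/(p^s)\mathcal O)\otimes_{\mathcal O}F=F$. This contradiction proves that $s=o(k)$.

Finally, $u^{Np^s}=\exp(p^s\ell(u))\in\exp(\fk)\subseteq K$ for every $u\in1+J$. Hence $\rho(U_{j+e+s})\subseteq S\cap K$, and (\ref{Orbit}) gives $|X|\le rp^{d(e+s)}=p^{o(k)}$.
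\end{proof}

\begin{theorem}\label{Centralizer}
There are absolute constants $\varepsilon>0$ and $k_1$ with the following property. If $p$ is a prime, $k\ge k_1$, and $G\cong G(p,k)$ is a subgroup of an IYB group $\Gamma$, then
$$|\Gamma:C_\Gamma(G)|\ge|G|^{1+\varepsilon}.$$
\end{theorem}

\begin{proof}
If not, there is a sequence of IYB groups $\Gamma\supseteq G=G(p,k)$, with $k\rightarrow\infty$, such that
$$|\Gamma:C_\Gamma(G)|\le p^{dk+o(k)} .$$
Replace $\Gamma$ by a Sylow $p$-subgroup that contains both $G$ and a Sylow $p$-subgroup of $C_\Gamma(G)$. The index of the centralizer does not increase, and the new group is IYB by \cite[Corollary 3.1]{CJR}. So we may assume that $\Gamma$ is a $p$-group. Let it act regularly by affine maps on an abelian group $A$, and put $H=C_\Gamma(G)$.

By Lemma~\ref{Linear}, there is a nilpotent $p$-ring $J$ with $G\subseteq1+J$ such that the action of $G$ on $X=A/H$ extends to $1+J$. We have $|X|=|\Gamma:H|\le p^{dk+o(k)}$. Since $\Gamma$ acts freely on $A$, the stabilizer in $G$ of each point of $X$ is $G\cap H=Z(G)$. This group has order $p^{2d}$, by (\ref{Center}). Therefore $G$ has $p^{o(k)}$ orbits on $X$. It follows that
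\begin{equation}\label{Few}
\text{if $j=o(k)$, then $U_j$ has $p^{o(k)}$ orbits on any quotient of the $G$-set $X$.}
\end{equation}

No bound on $|J|$ is available, because $\Gamma$ may be arbitrarily large. We use a character to obtain a small quotient of $J$. By (\ref{Center}), there is $z\in G$ such that $z^{p^{k-3}}$ is not central. This power acts non-trivially on $X$. Choose an irreducible constituent $\theta$ of the permutation character of $1+J$ on $X$ with $z^{p^{k-3}}\notin\ker\theta$. Let $Y=X/\ker\theta$. The permutation module of $Y$ is the space of $\ker\theta$-fixed vectors in that of $X$, so it contains $\theta$. Hence $z^{p^{k-3}}$ acts non-trivially on $Y$, and $z$ has a cycle of length at least $p^{k-2}$. In particular,
\begin{equation}\label{Large}
|Y|\ge p^{k-2}.
\end{equation}
By Lemma~\ref{Gutkin}, $\theta$ is induced from a linear character of $1+B$, where $B$ is a subring with $|J:B|=\theta(1)\le|X|\le p^{O(k)}$. By Lemma~\ref{Ideal}, $B$ contains an ideal $I$ of $J$ with $\log_p|J/I|=O(k^4)$. The subgroup $W=1+I$ is normal in $1+J$ and contained in $1+B$. So the restriction of $\theta$ to $W$ is a sum of linear characters. Thus $[W,W]\subseteq\ker\theta$, and $W$ induces an abelian group of permutations of $Y$.

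The group $1+J/I$ acts on $Y/W$. By (\ref{Few}) and Proposition~\ref{Key}, with $j=2$, we get
$$|Y/W|=p^{o(k)} .$$
Together with (\ref{Large}), this shows that some $W$-orbit $\Omega\subseteq Y$ satisfies
\begin{equation}\label{Omega}
p^{k-o(k)}\le|\Omega|\le p^{O(k)} .
\end{equation}
Choose $j\ge2$ with $p^j\ge|Y/W|$ and $j=o(k)$. The group $U_j$ consists of $p^j$-th powers, so it acts trivially on $Y/W$. In particular it leaves $\Omega$ invariant. The permutation group $A'$ induced by $W$ on $\Omega$ is abelian and transitive, hence regular, and it is normalized by the action of $U_j$. So we may identify $\Omega$ with $A'$ in such a way that $U_j/U_k$ acts by affine maps.

By Lemma~\ref{Linear}, this action is induced by an action of $1+J'$, where $J'$ is a nilpotent $p$-ring with $\log_p|J'|=O(k^2)$. By (\ref{Few}), $U_j$ has $p^{o(k)}$ orbits on $\Omega$. A second application of Proposition~\ref{Key} gives $|\Omega|=p^{o(k)}$, in contradiction with (\ref{Omega}).
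\end{proof}

We can now prove the main result.

\begin{theorem}\label{Main}
There is an integer $k_0$ such that, for every prime $p$ and every $k\ge k_0$, no IYB group has a normal subgroup isomorphic to $G(p,k)$.
\end{theorem}

\begin{proof}
Let $G\cong G(p,k)$ be normal in an IYB group $\Gamma$, with $k\ge k_1$. Then $\Gamma/C_\Gamma(G)$ embeds in $\Aut(G)$. By Theorem~\ref{Centralizer} and Lemma~\ref{AutBound}, $(1+\varepsilon)dk\le dk+c\log k$. This bounds $k$ by an absolute constant.
\end{proof}

In other words, $G(p,k)$ is not normal in the permutation group of any finite involutive non-degenerate solution of the Yang-Baxter equation, nor in the multiplicative group of any finite brace. Combining this with Theorem~\ref{Factor} we obtain the following.

\begin{corollary}\label{NoComplement}
Let $p$ be a prime, $k\ge k_0$ and $G=G(p,k)$. Then $G\times H$ is not an IYB group for any finite group $H$, and $G$ has no complement, normal or not, in $V(\Z_pG)$.
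\end{corollary}

\begin{corollary}\label{Count}
Let $n_0=248k_0$. For every prime $p$ and every $n\ge n_0$ there is a group of order $p^n$ that is not IYB. As $n\rightarrow\infty$, the number of isomorphism classes of such groups is $p^{\frac2{27}n^3+O(n^{8/3})}$.
\end{corollary}

\begin{proof}
None of the groups $G(p,k_0)\times H$, with $|H|=p^{n-n_0}$, is IYB. By the Krull-Remak-Schmidt theorem, non-isomorphic groups $H$ give non-isomorphic products. The number of groups of order $p^t$ is at least $p^{\frac2{27}t^2(t-6)}$, by Higman \cite{Higman}, and at most $p^{\frac2{27}t^3+O(t^{8/3})}$, by Sims \cite{Sims}. Apply the first bound with $t=n-n_0$ and the second with $t=n$.
\end{proof}

The groups in Higman's lower bound have class at most two, and so they are IYB by \cite{CJR}. Hence, for every prime, the IYB groups and the non-IYB groups of order $p^n$ are equally numerous on the logarithmic scale.

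\section{Examples}\label{SecEx}

The first example shows that Theorems~\ref{Centralizer} and \ref{Main} have the right form.

\begin{example}
The adjoint representation embeds $G=G(p,k)$ in $1+J_0$, where $J_0=p^2\End(L/p^{k+2}L)$. The group $1+J_0$ is IYB, since $u\mapsto u-1$ is a bijective 1-cocycle for the action by left multiplication. Its order is $p^{d^2k}=|G|^{248}$. So the lower bound in Theorem~\ref{Centralizer} cannot grow faster than a power of $|G|$. Moreover $G$ is subnormal in $1+J_0$, so normal cannot be weakened to subnormal in Theorem~\ref{Main}.
\end{example}

The second example shows that simplicity of the Lie algebra is not enough. It is a finite analogue of the decomposition of an invertible real matrix as the product of an orthogonal and a triangular matrix.

\begin{example}
Let $p$ be odd, $J=pM_n(\Z/p^k\Z)$ and $G=\{g\in1+J\mid g^{\mathrm t}g=1\}$. Let $K$ be the group of upper triangular matrices in $1+J$. Square roots exist and are unique in $1+p\Z/p^k\Z$. So, by the usual elimination, every symmetric matrix in $1+J$ is $h^{\mathrm t}h$ for a unique $h\in K$. Given $u\in1+J$, write $u^{\mathrm t}u=h^{\mathrm t}h$. Then $uh\inv\in G$. Uniqueness gives $G\cap K=1$, and hence $K$ is a complement of $G$. By the proof of Theorem~\ref{Factor}, $G\times K$ is an IYB group, for all $n$ and $k$.
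\end{example}

It would be interesting to have an explicit value for $k_0$, and to know the least nilpotency class of a finite $p$-group that is normal in no IYB group.

\end{document}
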